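\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bvs}[1]{\|#1\|}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\RI}{\mathcal{RI}}
\newcommand{\En}{\mathcal{N}}
\newcommand{\Dee}{\mathcal{D}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\pfin}{\mathcal{P}_{\mathrm{fin}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lam}{\mathbf{lam}}

\begin{document}

\title[Random Variables and a Boolean Equation]{Representing Domain-Valued Random Variables by a Boolean Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Furber, Mardare, Panangaden and Scott showed that the random variables with values in a countably based domain form a domain in a Boolean-valued universe of sets. We give a short and elementary proof of their theorem in its full generality. The points of the domain are the solutions of one countable Boolean equation, and L\"owenheim's formula turns any partial solution into a solution. This replaces the presentation of the Borel $\sigma$-algebra and the Sikorski duality in the original proof. We also recover the interpretation of the $\lambda$-calculus in random variables and the application to incomparable sets of integers.
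\end{abstract}

\maketitle

\section{Introduction}

Scott observed that real random variables behave as the real numbers of a Boolean-valued model~\cite{Scott67}, and later proposed using random variables in a graph model to interpret stochastic $\lambda$-calculi~\cite{Scott14}. The proposal was pursued in~\cite{Bacci18}. Furber, Mardare, Panangaden and Scott~\cite{FMPS} then recast it by doing domain theory inside the Boolean-valued universe $V^A$, where $A$ is the algebra of events modulo negligible sets.

Their work culminates in a representation theorem~\cite[Theorem 6.9]{FMPS}. If $D$ is a domain with a countable base $B$, then the space $L^0(X;D)$ of random variables is a complete $A$-poset, strictly isomorphic to the rounded ideal completion of $B$ computed in $V^A$. Every theorem about countably based domains therefore has a Boolean-valued counterpart for random variables.

The hard part of their proof is to produce a random variable from an $A$-valued rounded ideal. They establish a criterion for measurable embeddings into $\sigma$-perfect spaces and deduce a criterion for presentations of Boolean $\sigma$-algebras. With it they present the Borel algebra of $D$ by generators and relations, so that a lift of the ideal extends to a $\sigma$-homomorphism. Sikorski duality then turns the homomorphism into a function. Separate arguments give the measurability of the order and the link with $V^A$.

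We show that one lemma suffices. Being a rounded ideal is a single equation $r(S)=1$, which makes sense in every Boolean $\sigma$-algebra. Any $S$ can be repaired to a solution: keep it on the event $r(S)$, and use a fixed solution elsewhere. In the algebra of measurable sets, this produces the required random variable. In $A$, it proves completeness and shows that every internal rounded ideal is accounted for. We need no free $\sigma$-algebras, extension of homomorphisms, duality, standard Borel spaces or product $\sigma$-algebras. The only results quoted in the proof are the basic rules of $V^A$, and they enter only in the clause of the theorem that mentions $V^A$.

The ingredients are old, and our contribution is the way they are combined. The description of rounded ideals by propositional axioms is familiar from locale theory~\cite{Vickers93}. The repair is L\"owenheim's formula for the general solution of a Boolean equation~\cite{Low10,MN89}, here with countably many unknowns. The closest earlier arguments are in~\cite{FMPS} itself: Proposition 5.3 there chooses representatives for $D=\pow(Y)$, where there is no equation to satisfy, and Lemma 6.5 mixes with a fixed witness in $V^A$. Correcting countably many representatives on one negligible set is also the classical way to realize homomorphisms by point maps; see~\cite{Sik49}, \cite[Theorem 15.9]{Kechris} and~\cite{JT}. For the duality that we avoid, see~\cite{Chen}, and for an analogous description of the names for points of a Polish space, see~\cite{VV}.

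Section~\ref{Background} collects the background. Sections~\ref{Ideals} and~\ref{Main} contain the proof. Section~\ref{Lambda} derives the model of the $\lambda$-calculus and the incomparability theorem of~\cite{FMPS}. All numbered references to~\cite{FMPS} are to the extended version.

\section{Background on Boolean-Valued Sets and Domains}
\label{Background}

\subsection{Boolean-Valued Set Theory}
Let $A$ be a complete Boolean algebra. The elements of $V^A$, called \emph{names}, are the functions from sets of previously constructed names to $A$. A formula $\Phi$ with names as parameters has a value $\bvs{\Phi}\in A$, and an ordinary set $y$ has a canonical name $\check y$. We use the following standard rules; see~\cite[Chapter 1]{Bell} or~\cite[Chapter 14]{Jech}.
\begin{enumerate}[(V1)]
\item Theorems of ZFC have value $1$, and first-order inference with equality is sound. If $\bvs{\exists y.\,\Phi(y)}=1$, then $\bvs{\Phi(\tau)}=1$ for some name $\tau$.
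\item $\bvs{\exists y\in\tau.\,\Phi(y)}=\bigvee_{t\in\operatorname{dom}\tau}\bigl(\tau(t)\land\bvs{\Phi(t)}\bigr)$, and dually for $\forall$.
\item A true statement with only bounded quantifiers has value $1$ when its parameters are replaced by their canonical names. Also $\bvs{\check\omega=\omega}=1$.
\end{enumerate}

\subsection{Boolean-Valued Posets}
We use the terminology of~\cite[\S 3]{FMPS}, where the $A$-posets below would be called \emph{total}.

\begin{defi}
An \emph{$A$-poset} is a set $P$ with values $\bvs{u\le v}\in A$ for $u,v\in P$, such that $\bvs{u\le u}=1$ and $\bvs{u\le v}\land\bvs{v\le w}\le\bvs{u\le w}$. Put $\bvs{u=v}=\bvs{u\le v}\land\bvs{v\le u}$.
\begin{enumerate}[(i)]
\item $P$ is \emph{strict} if $\bvs{u=v}=1$ implies $u=v$.
\item $P$ is \emph{complete} if, for all families $p_i\in A$ and $u_i\in P$ with $p_i\land p_j\le\bvs{u_i=u_j}$, some $u\in P$ satisfies $p_i\le\bvs{u_i=u}$ for every $i$. The index set is arbitrary.
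\item A \emph{strict isomorphism} is a bijection that preserves the values $\bvs{u\le v}$.
\end{enumerate}
\end{defi}

\subsection{Domain Theory}
A \emph{dcpo} is a poset in which directed sets, always taken to be non-empty, have suprema. We write $d\ll d'$ if every directed set with supremum above $d'$ has a member above $d$. This implies $d\le d'$, and it persists when $d$ is decreased or $d'$ is increased. A subset $B$ of a dcpo $D$ is a \emph{base} if, for each $d\in D$, the set
\[
I_d=\{b\in B\mid b\ll d\}
\]
is directed with supremum $d$. A \emph{domain}, or continuous dcpo, is a dcpo that has a base. Domains are non-empty throughout, as required by~\cite[Definition 6.1]{FMPS}. The letters $b,c,e$ always range over $B$.

For any relation $\prec$ on a set $B$, a \emph{rounded ideal} is a subset $I\subseteq B$ such that
\begin{equation}
\label{IdealEqn}
I\neq\emptyset\qquad\text{and}\qquad
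\forall b,c.\ \bigl(b,c\in I\iff\exists e\in I.\ b,c\prec e\bigr).
\end{equation}
The two directions say that $I$ is $\prec$-directed and downward closed. We write $\RI(B,\prec)$ for the rounded ideals ordered by inclusion. The next two lemmas are textbook facts~\cite[\S\S 2.2, 2.3]{AJ}, which we prove in order to be self-contained.

\begin{lem}
\label{BaseLemma}
Let $D$ be a domain with base $B$.
\begin{enumerate}[(i)]
\item The map $d\mapsto I_d$ is an order isomorphism $D\to\RI(B,\ll)$.
\item The sets $U_b=\{d\in D\mid b\ll d\}$ form a base of the Scott topology.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The set $\bigcup_{e\in I_d}I_e$ is a directed union of directed sets, and has supremum $d$. So $b\ll d$ implies $b\le c\ll e\ll d$ for some $c,e$, and hence $I_d=\bigcup_{e\in I_d}I_e$. As this union is directed, $I_d$ satisfies~\eqref{IdealEqn}.

Conversely, a rounded ideal $I$ is directed, so it has a supremum $d$. If $b\in I$, then $b\ll e\le d$ for some $e\in I$. If $b\ll d$, then $b\le c\ll e$ for some $c,e\in I$, so $b\in I$. Thus $I=I_d$. Finally, $d\le d'$ iff $I_d\subseteq I_{d'}$, because $d=\bigvee I_d$.

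(ii) The set $U_b$ is upward closed. If it contains the supremum $d$ of a directed set, then $b\ll e\ll d$ for some $e$, so some member of that set is above $e$ and lies in $U_b$. Thus $U_b$ is Scott open. If $O$ is Scott open and $d\in O$, then some $b\in I_d$ lies in $O$, and $d\in U_b\subseteq O$.
\end{proof}

\begin{lem}
\label{CompletionLemma}
Suppose that $B\ne\emptyset$ and that $J_b=\{c\mid c\prec b\}$ is a rounded ideal for every $b\in B$. Then $\RI(B,\prec)$ is a domain with base $\{J_b\mid b\in B\}$.
\end{lem}
\begin{proof}
Directed unions preserve~\eqref{IdealEqn}, so we have a dcpo. If $b\prec e$, then $J_b\subseteq J_e$, so each rounded ideal $I$ is the directed union of the $J_b$ with $b\in I$. For such $b$ we have $J_b\ll I$, since a directed family of rounded ideals that covers $I$ has a member containing $b$, and therefore $J_b$. These $J_b$ are cofinal among the elements way below $I$, by the definition of $\ll$.
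\end{proof}

\section{Boolean-Valued Rounded Ideals}
\label{Ideals}

Fix a domain $D$ with a countable base $B$. We read~\eqref{IdealEqn} in an arbitrary Boolean $\sigma$-algebra $C$.

\begin{defi}
For $S,T\colon B\to C$, put
\begin{align*}
r(S)&=\Bigl(\bigvee_b S(b)\Bigr)\land\bigwedge_{b,c}\Bigl(\bigl(S(b)\land S(c)\bigr)\Leftrightarrow\bigvee_{e\gg b,c}S(e)\Bigr),\\
\bvs{S\le T}&=\bigwedge_b\bigl(S(b)\Rightarrow T(b)\bigr).
\end{align*}
The set of \emph{$C$-valued rounded ideals} is $RI^C(B)=\{S\colon B\to C\mid r(S)=1\}$.
\end{defi}

The equation $r(S)=1$ says that $\bigvee_bS(b)=1$, that $S(b)\land S(c)\le\bigvee_{e\gg b,c}S(e)$, and that $b\ll e$ implies $S(e)\le S(b)$. These are the conditions of~\cite[Definition 6.6]{FMPS}. For $C=2$ they describe the characteristic functions of rounded ideals.

Note that $p\le\bvs{S\le T}$ iff $p\land S(b)\le p\land T(b)$ for all $b$. It follows that $C^B$ and $RI^C(B)$ are strict $C$-posets. Since $B$ is countable, every $\sigma$-homomorphism $h\colon C\to C'$ satisfies
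\begin{equation}
\label{NaturalEqn}
h(r(S))=r(h\circ S),\qquad h(\bvs{S\le T})=\bvs{h\circ S\le h\circ T}.
\end{equation}
For instance, let $p=\bvs{S=T}$, and let $h(u)=p\land u$ be the $\sigma$-homomorphism onto the algebra of elements below $p$. Then $h\circ S=h\circ T$, so $p\land r(S)=p\land r(T)$. Hence
\begin{equation}
\label{SubstEqn}
r(S)\land\bvs{S=T}\le r(T).
\end{equation}

\begin{lem}[L\"owenheim's formula]
\label{RepairLemma}
For every $S\colon B\to C$ there is $S^*\in RI^C(B)$ with $r(S)\le\bvs{S=S^*}$.
\end{lem}
\begin{proof}
Pick $d\in D$, and let $S_0\colon B\to\{0,1\}\subseteq C$ be the characteristic function of $I_d$, so that $r(S_0)=1$. Put $p=r(S)$ and
\[
S^*(b)=\bigl(p\land S(b)\bigr)\lor\bigl(\lnot p\land S_0(b)\bigr).
\]
Then $p\le\bvs{S=S^*}$ and $\lnot p\le\bvs{S_0=S^*}$. By~\eqref{SubstEqn}, both $p$ and $\lnot p$ lie below $r(S^*)$.
\end{proof}

\section{Domain-Valued Random Variables}
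\label{Main}

Let $\Sigma$ be a $\sigma$-algebra on a set $X$, and let $\En\subseteq\Sigma$ be a $\sigma$-ideal. Following~\cite{FMPS}, we call $(X,\Sigma,\En)$ a \emph{negligibility space} when $A=\Sigma/\En$ is complete. We write $[-]\colon\Sigma\to A$ for the quotient map.

Give $D$ the $\sigma$-algebra generated by its Scott-open sets. Then $L^0(X;D)$ is the set of measurable maps $X\to D$ modulo equality outside a member of $\En$. We use the same letter for a map and its class. Put
\[
\bvs{a\le a'}=[\{x\mid a(x)\le a'(x)\}],\qquad F(a)(b)=[\{x\mid b\ll a(x)\}].
\]
The proof below includes the fact that these are well defined.

\begin{thm}[{\cite[Theorem 6.9]{FMPS}}]
\label{MainTheorem}
Let $(X,\Sigma,\En)$ be a negligibility space and $D$ a domain with a countable base $B$.
\begin{enumerate}[(i)]
\item $L^0(X;D)$ is a strict $A$-poset, and $F\colon L^0(X;D)\to RI^A(B)$ is a strict isomorphism. In particular, $RI^A(B)$ is independent of the countable base up to strict isomorphism.
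\item $L^0(X;D)$ is complete.
\item Let $\hat a$ be the name $\check b\mapsto F(a)(b)$, and let $\Dee$ be the name with domain $\{\hat a\mid a\in L^0(X;D)\}$ and constant value $1$. Then $\bvs{\hat a\subseteq\hat a'}=\bvs{a\le a'}$, and
\[
\bvs{\Dee=\RI(\check B,\check{\ll})}=\bvs{(\Dee,\subseteq)\text{ is a countably based domain}}=1.
\]
If $\bvs{\tau\in\Dee}=1$, then $\bvs{\tau=\hat a}=1$ for exactly one $a\in L^0(X;D)$.
\end{enumerate}
Consequently, every ZFC theorem about countably based domains holds for $L^0(X;D)$ in the $A$-valued sense.
\end{thm}
\begin{proof}
(i) We first work in $C=\Sigma$. For $S\colon B\to\Sigma$, write $S^x=\{b\mid x\in S(b)\}$. The operations of $\Sigma$ are computed pointwise, so
\[
r(S)=\{x\mid S^x\text{ is a rounded ideal}\},\qquad\bvs{S\le T}=\{x\mid S^x\subseteq T^x\}.
\]
By Lemma~\ref{BaseLemma}(i), $r(S)=X$ iff there is a function $a\colon X\to D$ with $S^x=I_{a(x)}$ for all $x$. This says that $S$ is the map $S_a\colon b\mapsto a^{-1}(U_b)$. By Lemma~\ref{BaseLemma}(ii) and the countability of $B$, a function $a$ is measurable iff $S_a$ takes its values in $\Sigma$. Therefore
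\begin{equation}
\label{SigmaEqn}
RI^\Sigma(B)=\{S_a\mid a\text{ measurable}\},\qquad\bvs{S_a\le S_{a'}}=\{x\mid a(x)\le a'(x)\}.
\end{equation}
In particular, the last set is measurable when $a$ and $a'$ are.

Now apply~\eqref{NaturalEqn} to the quotient map. Since $F(a)=[S_a]$, we obtain $r(F(a))=1$ and $\bvs{F(a)\le F(a')}=\bvs{a\le a'}$. Hence $F(a)=F(a')$ iff $a=a'$ almost everywhere, so $F$ is well defined and injective.

Given $T\in RI^A(B)$, choose $S\colon B\to\Sigma$ with $[S]=T$. Then $[r(S)]=r(T)=1$, so Lemma~\ref{RepairLemma} gives $S^*\in RI^\Sigma(B)$ with $[S^*]=T$. By~\eqref{SigmaEqn}, $S^*=S_a$ for a measurable $a$, and $F(a)=T$. Thus $F$ is a bijection preserving the values of $\le$, and $L^0(X;D)$ inherits the axioms of a strict $A$-poset.

(ii) By (i), we may work in $RI^A(B)$. Let $p_i\in A$ and $S_i\in RI^A(B)$ satisfy $p_i\land p_j\le\bvs{S_i=S_j}$, and put $S(b)=\bigvee_j\bigl(p_j\land S_j(b)\bigr)$. Then
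\[
p_i\land S(b)=\bigvee_j\bigl(p_i\land p_j\land S_i(b)\bigr)=p_i\land S_i(b),
\]
so $p_i\le\bvs{S_i=S}$. By~\eqref{SubstEqn} and Lemma~\ref{RepairLemma}, $p_i\le r(S)\le\bvs{S=S^*}$. Hence $p_i\le\bvs{S_i=S^*}$ for all $i$.

(iii) For $S\colon B\to A$, let $n(S)$ be the name $\check b\mapsto S(b)$. By (i), the domain of $\Dee$ consists of the $n(S)$ with $r(S)=1$. Rules (V2) and (V3) give $\bvs{n(S)\subseteq\check B}=1$ and $\bvs{\check b\in n(S)}=S(b)$. Expanding the bounded quantifiers in $\subseteq$ and in~\eqref{IdealEqn} then gives
\[
\bvs{n(S)\subseteq n(T)}=\bvs{S\le T},\qquad\bvs{n(S)\in\RI(\check B,\check{\ll})}=r(S).
\]
So $\bvs{\hat a\subseteq\hat a'}=\bvs{a\le a'}$ and $\bvs{\Dee\subseteq\RI(\check B,\check{\ll})}=1$.

Conversely, let $\tau$ be any name, and put $S(b)=\bvs{\check b\in\tau}$. Then $\bvs{n(S)=\tau\cap\check B}=1$, so by Lemma~\ref{RepairLemma},
\[
\bvs{\tau\in\RI(\check B,\check{\ll})}\le\bvs{\tau=n(S)}\land r(S)\le\bvs{\tau=n(S^*)}\le\bvs{\tau\in\Dee}.
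\]
This proves the other inclusion. When $\bvs{\tau\in\Dee}=1$, it also shows that $\bvs{\tau=\hat a}=1$ for $a=F^{-1}(S^*)$, and $a$ is unique by strictness.

Finally, $(B,\ll)$ satisfies the hypothesis of Lemma~\ref{CompletionLemma}, by Lemma~\ref{BaseLemma}(i). That hypothesis has only bounded quantifiers, as does the statement that a given function maps $\omega$ onto $B$. By (V3), both hold in $V^A$. By (V1), Lemma~\ref{CompletionLemma} applies there and makes $\Dee$ a countably based domain. So every ZFC theorem about such domains has value $1$ for $\Dee$. By (V2), its quantifiers over $\Dee$ are meets and joins over $L^0(X;D)$, which is the meaning of the last assertion.
\end{proof}

\begin{rem}
This proof also corrects two small points in~\cite{FMPS}. The presentation in Theorem A.6 there needs the further relation $\bigvee_bS(b)=1$: without it, a one-point domain gives an algebra with four elements. Also, the proof of Theorem 6.9 there sets $S^x=B$ on the exceptional negligible set, although $B$ need not be directed. Using $I_d$ avoids this.
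\end{rem}

\section{Untyped Lambda-calculus in Random Variables}
\label{Lambda}

\subsection{The Engeler Model}
The passage from the representation theorem to the $\lambda$-calculus follows~\cite[\S\S 4, 5]{FMPS}. Let $E$ be a non-empty countable set with an injection $\langle-,-\rangle\colon\pfin(E)\times E\to E$. For $u,v\subseteq E$ and Scott-continuous $f\colon\pow(E)\to\pow(E)$, Engeler's operations~\cite{Engeler} are
\[
u\cdot v=\{q\mid\exists K\in\pfin(v).\ \langle K,q\rangle\in u\},\qquad
\lam(f)=\{\langle K,q\rangle\mid q\in f(K)\}.
\]
Both preserve directed suprema, and $\lam(f)\cdot v=\bigcup_{K\in\pfin(v)}f(K)=f(v)$. A dcpo with a least element and two such operations is called \emph{reflexive}. We use the soundness theorem~\cite[Theorem 5.4.4]{Barendregt}: in a reflexive dcpo, the clauses
\[
\sem{z}_\nu=\nu(z),\qquad\sem{MN}_\nu=\sem{M}_\nu\cdot\sem{N}_\nu,\qquad
\sem{\lambda z.M}_\nu=\lam\bigl(d\mapsto\sem{M}_{\nu[z:=d]}\bigr)
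\]
define an interpretation in which $\beta$-convertible terms are equal.

\begin{cor}
For $a\in L^0(X;\pow(E))$, let $G(a)$ be the name $\check q\mapsto[\{x\mid q\in a(x)\}]$.
\begin{enumerate}[(i)]
\item In $V^A$, Engeler's operations make $\pow(\check E)$ a reflexive continuous lattice.
\item $G$ is a strict isomorphism onto the names for subsets of $\check E$, taken modulo equality with value $1$. It carries pointwise application to internal application.
\item For each $\lambda$-term $M$ and valuation $\nu$ of its free variables in $L^0(X;\pow(E))$, the internal interpretation determines a unique $\sem{M}_\nu\in L^0(X;\pow(E))$. Terms that are $\beta$-convertible determine the same random variable.
\end{enumerate}
\end{cor}
\begin{proof}
Take $D=\pow(E)$ and $B=\pfin(E)$, so that $K\ll v$ iff $K\subseteq v$ for $K\in B$. By (V2) and (V3), it holds in $V^A$ that $\check B$ consists of finite subsets of $\check E$, contains $\emptyset$, and is closed under adding a point of $\check E$. So it is $\pfin(\check E)$. The pairing remains an injection by (V3), and (i) follows from (V1).

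By Lemma~\ref{BaseLemma}(i) in $V^A$, the map $I\mapsto\{q\mid\{q\}\in I\}$ is an order isomorphism $\Dee\to\pow(\check E)$. It sends $\hat a$ to $G(a)$, so Theorem~\ref{MainTheorem}(iii) gives the first claim of (ii). For the second, observe that
\[
\{x\mid q\in a(x)\cdot a'(x)\}=\bigcup_{K\in B}\Bigl(\{x\mid\langle K,q\rangle\in a(x)\}\cap\bigcap_{k\in K}\{x\mid k\in a'(x)\}\Bigr).
\]
The union is countable, so $a\cdot a'$ is measurable. By (V2), the class in $A$ of the right side is $\bvs{\check q\in G(a)\cdot G(a')}$.

For (iii), rule (V1) gives a name for the interpretation of $\check M$ at the valuation $G\circ\nu$, and (ii) gives the unique corresponding random variable. A conversion between two terms is a finite sequence of terms, and remains a conversion in $V^A$ by (V3). The two interpretations are therefore equal with value $1$ by soundness, and the random variables are equal by strictness.
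\end{proof}

\subsection{Incomparable Sets of Integers}
Fix a system of numerals $(c_n)_{n\in\N}$. For each closed pure term $M$ that maps numerals to numerals, taken up to renaming of bound variables, fix $f_M\colon\N\to\N$ with $Mc_n=_\beta c_{f_M(n)}$. There are countably many such terms. Write $T_1\le_m T_2$ if $T_1=f_M^{-1}(T_2)$ for some $M$.

In~\cite[Proposition 4.18]{FMPS} this relation is expressed in a model by the equations $d_2\cdot\sem{Mc_n}=d_1\cdot\sem{c_n}$. Here $d_i\cdot\sem{c_n}$ is one of two distinct truth values, according to whether $n\in T_i$. These equations say exactly that $T_1=f_M^{-1}(T_2)$, so the following contains~\cite[Theorem 5.7]{FMPS}. As there, the idea of using a random pair comes from Spector~\cite{Spector}, but no Boolean-valued reasoning is needed.

\begin{prop}
If $T_1,T_2\subseteq\N$ are chosen by independent fair coin tosses, then almost surely $T_1\not\le_mT_2$ and $T_2\not\le_mT_1$.
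\end{prop}
\begin{proof}
Fix $f\colon\N\to\N$ and $k\in\N$, and condition on the bits of $T_2$ at $f(0),\dots,f(k-1)$. The first $k$ bits of $T_1$ match them with probability $2^{-k}$. As $k$ is arbitrary, $T_1=f^{-1}(T_2)$ has probability $0$, and so does the event with $T_1$ and $T_2$ exchanged. Take the union over the countably many $f_M$.
\end{proof}

\section{Conclusions}
The equation $r(S)=1$ describes the points of $D$ when it is read in $2$, the measurable maps into $D$ when it is read in $\Sigma$, and the internal rounded ideals when it is read in $A$. The representation theorem comes down to lifting solutions along $\Sigma\to A$, which L\"owenheim's formula does explicitly. The isomorphism in Theorem~\ref{MainTheorem}(i) uses only countable Boolean operations, so it holds for every $\sigma$-ideal. Completeness of $A$ is needed only to mix arbitrary families and to interpret set theory in $V^A$.

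\end{document}
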